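\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\TG}{\mathsf{T\!G}}
\newcommand{\TS}{\mathsf{T\!S}}
\newcommand{\iTG}{\mathsf{i}{:}\TG}
\newcommand{\hTG}{\mathsf{h}{:}\TG}
\newcommand{\pTG}{\mathsf{p}{:}\TG}
\newcommand{\cTG}{\mathsf{c}{:}\TG}
\newcommand{\iTS}{\mathsf{i}{:}\TS}
\newcommand{\hTS}{\mathsf{h}{:}\TS}

\title{Minimality of categorically closed topological groups}
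\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A topological group is called {\em $\hTG$-closed} (resp. {\em $\iTG$-closed}) if it has closed image under every continuous (injective) homomorphism to a topological group. We prove that a topological group is totally minimal whenever all its closed subgroups are $\hTG$-closed. In particular, every $c$-compact group is totally minimal. This removes all countability assumptions from earlier results and solves a problem of Luk\'acs. We also construct in ZFC three non-minimal groups: an $\hTG$-closed maximally almost periodic group, an $\hTG$-closed discrete group, and an $\iTG$-closed $\sigma$-compact locally compact group. They give negative answers to two problems of Banakh.
\end{abstract}
\maketitle

\section{Introduction and Survey of Main Results}

In this paper we determine which of the standard closedness properties of a topological group force it to be minimal. {\em Topological groups and semigroups are assumed to be Hausdorff.} The classes of topological groups and of topological semigroups are denoted by $\TG$ and $\TS$.

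We use the terminology of Banakh \cite{Ban}. For $\C\in\{\TG,\TS\}$, a topological group $X$ is
\begin{itemize}
\item {\em $\mathsf i{:}\C$-closed} if all injective continuous homomorphisms from $X$ to members of $\C$ have closed range;
\item {\em $\mathsf h{:}\C$-closed} if all continuous homomorphisms from $X$ to members of $\C$ have closed range;
\item {\em $\mathsf p{:}\C$-closed} if all closed subgroups of $X$ are $\mathsf h{:}\C$-closed (this agrees with the original definition by \cite[7.1]{Ban});
\item {\em $\mathsf c{:}\C$-closed} if for each $Y\in\C$ the projection $X\times Y\to Y$ maps closed subsemigroups to closed sets.
\end{itemize}
Each of these properties implies the preceding one, and closedness for $\TS$ implies closedness for $\TG$. The $\hTG$-, $\pTG$- and $\cTG$-closed groups are also known as {\em $h$-complete}, {\em hereditarily $h$-complete} and {\em $c$-compact} groups, see \cite{DU}, \cite{Luk04}, \cite{Luk}.

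Completeness always refers to the two-sided uniformity. Thus $X$ is $\iTG$-closed precisely when it is complete in its own topology and in every weaker Hausdorff group topology. The simplest reason for this to happen is that $X$ is complete and {\em minimal}, i.e., has no strictly weaker Hausdorff group topology. If all quotients of $X$ by closed normal subgroups are minimal (resp. complete), then $X$ is called {\em totally minimal} (resp. {\em totally complete}).

For small groups there is no other reason. A topological group is {\em $\w$-narrow} if countably many shifts of any neighborhood of the unit $e$ cover it, and it has {\em countable pseudocharacter} if $\{e\}$ is a $G_\delta$-set. Building on the work of Dikranjan and Uspenskij \cite[\S3]{DU}, Banakh \cite[1.15, 1.18]{Ban} proved the following.

\begin{theorem}[Banakh]\label{t:Ban} Let $X$ be an $\w$-narrow topological group.
\begin{enumerate}
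\item If $X$ has countable pseudocharacter, then $X$ is $\iTG$-closed exactly when it is complete and minimal.
\item $X$ is $\hTG$-closed exactly when it is totally complete and totally minimal.
\end{enumerate}
\end{theorem}

He asked \cite[1.16, 1.17]{Ban} whether the countability assumptions are needed, in general and for {\em maximally almost periodic} ({\em MAP}) groups, that is, groups with a continuous injective homomorphism to a compact group.

\begin{problem}[Banakh]\label{pr:Ban} Must an $\iTG$-closed topological group be minimal? Must an $\iTG$-closed MAP topological group be compact?
\end{problem}

The same question arises for the stronger closedness properties. Dikranjan and Uspenskij \cite[3.6]{DU} proved that separable $c$-compact groups are totally minimal. Luk\'acs \cite[\S2]{Luk04} showed that a continuous homomorphism of a $\pTG$-closed group onto a topological group $Y$ is open if $Y$ is countably tight or is a $k$-group. He also posed the following problem \cite[\S3]{Luk04}.

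\begin{problem}[Luk\'acs]\label{pr:Luk} Must a metrizable $\pTG$-closed group be totally minimal?
\end{problem}

Our main result, proved in Section~\ref{s:p}, answers Problem~\ref{pr:Luk} affirmatively, and does so without metrizability. It says that the hereditary form of Theorem~\ref{t:Ban}(2) holds for all topological groups.

\begin{theorem}\label{t:main} For any topological group $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is $\pTG$-closed;
\item each closed subgroup of $X$ is totally complete and totally minimal.
\end{enumerate}
In particular, each $c$-compact topological group is totally minimal.
\end{theorem}

Note that $c$-compact groups need not be compact, as shown by Klyachko, Olshanskii and Osin \cite{KOO}.

Locally compact groups are totally complete, and a discrete group is $c$-compact if and only if it is $\pTG$-closed \cite[2.16]{DU}. This yields the next corollary, whose second part was proved for countable groups in \cite[5.5]{DU}. An abstract group is {\em non-topologizable} if its discrete topology is minimal.

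\begin{corollary} A locally compact group is $\pTG$-closed if and only if all its closed subgroups are totally minimal. A discrete group is $c$-compact if and only if all quotients of its subgroups are non-topologizable.
\end{corollary}

Our other results show that closedness of the group alone does not give minimality, even if it is tested in topological semigroups. The first of them, proved in Section~\ref{s:MAP}, answers both parts of Problem~\ref{pr:Ban} negatively.

\begin{theorem}\label{t:MAP} There exists an $\hTS$-closed MAP topological group of countable pseudocharacter which is not minimal and hence not compact.
\end{theorem}

In Section~\ref{s:lc} we show that the assumption on the pseudocharacter in Theorem~\ref{t:Ban}(1) cannot be dropped either.

\begin{theorem}\label{t:lc} There exists an $\iTS$-closed locally compact group which is $\sigma$-compact (hence $\w$-narrow) and not minimal.
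\end{theorem}

In Section~\ref{s:d} we show that Theorem~\ref{t:Ban} already fails for discrete groups of the first uncountable cardinality.

\begin{theorem}\label{t:d} There exists an $\hTS$-closed discrete group of cardinality $\aleph_1$ and finite exponent which is not minimal.
\end{theorem}

All these theorems are proved in ZFC. The following table records whether a closedness property implies minimality in a given class of groups, together with the number of the relevant theorem. The known entries are those referring to Theorem~\ref{t:Ban} and \cite{Ban}.
\smallskip

\begin{center}\small
\begin{tabular}{l|c|c|c}
&$\iTG$-closed&$\hTG$-closed&$\pTG$- or $\cTG$-closed\\
\hline
$\w$-narrow, $\{e\}$ a $G_\delta$-set&yes (\ref{t:Ban})&yes (\ref{t:Ban})&yes (\ref{t:Ban})\\
$\w$-narrow&no (\ref{t:lc})&yes (\ref{t:Ban})&yes (\ref{t:Ban})\\
MAP&no (\ref{t:MAP})&no (\ref{t:MAP})&yes \cite[8.1]{Ban}\\
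discrete&no (\ref{t:d})&no (\ref{t:d})&yes (\ref{t:main})\\
arbitrary&no (\ref{t:MAP})&no (\ref{t:MAP})&yes (\ref{t:main})
\end{tabular}
\end{center}

\section{On $\pTG$-closed topological groups}\label{s:p}

In this section we prove Theorem~\ref{t:main}. Continuous homomorphic images of $\hTG$-closed groups are $\hTG$-closed, and separable groups are $\w$-narrow. From Theorem~\ref{t:Ban} we need only that {\em each separable $\hTG$-closed group is minimal}.

\begin{definition} Let $D$ be a countable subgroup of a topological group. A {\em $D$-system} is a non-empty countable family $\V$ of symmetric open neighborhoods of $e$ which is closed under finite intersections and conjugation by elements of $D$, and in which every $V\in\V$ contains $WW$ for some $W\in\V$.
\end{definition}

Any countable family of symmetric open neighborhoods of $e$ can be enlarged to a $D$-system in $\w$ steps. The intersection of a $D$-system is a closed subgroup normalized by $D$. A $D$-system for a weaker group topology is also a $D$-system for the original one.

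\begin{lemma}\label{l:system} Let $\V$ be a $D$-system in a $\pTG$-closed group $X$, let $A\supset D$ be a closed subgroup of $X$, and put $N=A\cap\bigcap\V$. Assume that $DN$ is dense in $A$. Then $N$ is normal in $A$, the quotient topological group $A/N$ is second-countable, and the images of the sets $V\cap A$, $V\in\V$, form a neighborhood base at its unit.
\end{lemma}

\begin{proof} Given $a\in A$ and $V\in\V$, choose $W\in\V$ with $W^5\subset V$. As $ND=DN$ is dense in $A$, we have $a\in WND\subset W^2D$. Write $a=wd$ with $w\in W^2$ and $d\in D$. Then $d^{-1}Wd\in\V$ and
$$a(d^{-1}Wd)a^{-1}=wWw^{-1}\subset V.$$
So the sets $V\cap A$, $V\in\V$, form a base at $e$ of a weaker, possibly non-Hausdorff, group topology on $A$. The closure of $\{e\}$ in this topology is $N$. Hence $N$ is normal, and the images of these sets generate a first-countable Hausdorff group topology on $A/N$, weaker than the quotient topology.

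In the quotient topology $A/N$ is separable and $\hTG$-closed, so it is minimal. Therefore the two topologies coincide. Finally, a separable first-countable topological group is second-countable.
\end{proof}

The next lemma is an analog of the Hewitt--Marczewski--Pondiczery theorem on the separability of products. It lets one separable subgroup detect an uncountable chain of subgroups.

\begin{lemma}\label{l:lift} Let $G$ be an $\hTG$-closed group and $(N_\alpha)_{\alpha<\w_1}$ be a decreasing chain of closed normal subgroups of $G$. Assume that every $G/N_\alpha$ is second-countable and $N_\lambda=\bigcap_{\alpha<\lambda}N_\alpha$ for every limit ordinal $\lambda<\w_1$. Then some countable subset of $G$ has dense image in $G/N_\alpha$ for all $\alpha<\w_1$.
\end{lemma}

\begin{proof} For a limit ordinal $\lambda\le\w_1$ let $q_\lambda:G\to\prod_{\alpha<\lambda}G/N_\alpha$ be the diagonal homomorphism. We start with two observations.
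\smallskip

(i) {\em If points $g_\alpha\in G$ satisfy $g_\beta\in g_\alpha N_\alpha$ for all $\alpha\le\beta<\lambda$, then $\bigcap_{\alpha<\lambda}g_\alpha N_\alpha\neq\emptyset$.} Indeed, the net $(q_\lambda(g_\beta))_{\beta<\lambda}$ converges to the point $(g_\alpha N_\alpha)_{\alpha<\lambda}$, and $q_\lambda(G)$ is closed.
\smallskip

(ii) {\em If $\lambda<\w_1$, then each non-empty open set in $G/N_\lambda$ contains the preimage of a non-empty open set in $G/N_\alpha$ for some $\alpha<\lambda$.} Indeed, $G/N_\lambda$ is separable and $\hTG$-closed, hence minimal. So the injective homomorphism $G/N_\lambda\to\prod_{\alpha<\lambda}G/N_\alpha$ is a topological embedding.
\smallskip

By recursion on $\alpha<\w_1$ we choose points $a_{\alpha,n}\in G$, $n\in\w$, such that
\begin{itemize}
\item[(a)] each non-empty open set in $G/N_\alpha$ contains $a_{\alpha,n}N_\alpha$ for infinitely many $n$;
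\item[(b)] $a_{\beta,n}\in a_{\alpha,n}N_\alpha$ whenever $\alpha\le\beta$.
\end{itemize}
For $\alpha=0$ this is possible because $G/N_0$ is separable.

To pass from $\alpha$ to $\alpha+1$, list the non-empty members of a countable base of $G/N_{\alpha+1}$ as $(O_k)_{k\in\w}$, repeating each of them infinitely often. The projection $\pi:G/N_{\alpha+1}\to G/N_\alpha$ is open. So by (a) there are $n_0<n_1<\cdots$ with $a_{\alpha,n_k}N_\alpha\in\pi(O_k)$. Choose $a_{\alpha+1,n_k}\in a_{\alpha,n_k}N_\alpha$ whose image in $G/N_{\alpha+1}$ lies in $O_k$. For the remaining $n$ put $a_{\alpha+1,n}=a_{\alpha,n}$.

At a limit ordinal $\lambda<\w_1$ use (i) to choose $a_{\lambda,n}\in\bigcap_{\alpha<\lambda}a_{\alpha,n}N_\alpha$. Then (a) follows from (ii).

Finally, use (i) with $\lambda=\w_1$ to choose $a_n\in\bigcap_{\alpha<\w_1}a_{\alpha,n}N_\alpha$. The set $\{a_n:n\in\w\}$ is as required.
\end{proof}

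The main step is to show that passing to a weaker topology does not lose small $G_\delta$-sets.

\begin{lemma}\label{l:Gdelta} Let $(X,\tau)$ be a $\pTG$-closed group and $\sigma\subset\tau$ be a Hausdorff group topology. Then each $\tau$-neighborhood $U$ of $e$ contains the intersection of a countable family of $\sigma$-neighborhoods of $e$.
\end{lemma}

\begin{proof} Unless $\sigma$ is mentioned, topological notions refer to $\tau$. Take an $\{e\}$-system $\U$ with a member contained in $U$, and let $L=\bigcap\U$. The closed subgroup $L$ is $\hTG$-closed. Applying this to the inclusion $L\to(X,\sigma)$, we see that $L$ is $\sigma$-closed.

Assume that the conclusion fails for $U$. For $\alpha<\w_1$ we construct points $x_\alpha$ and increasing families $\V_\alpha\subset\sigma$ such that $\V_\alpha$ is a $D_\alpha$-system for the group $D_\alpha=\langle x_\beta:\beta<\alpha\rangle$, and the subgroups $L_\alpha=\bigcap\V_\alpha$ satisfy
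\begin{equation}\label{eq:x}
x_\alpha\in L_\alpha\setminus LL_{\alpha+1}.
\end{equation}
Put $\V_0=\{X\}$, and $\V_\lambda=\bigcup_{\alpha<\lambda}\V_\alpha$ for limit $\lambda$. Given $\V_\alpha$, our assumption provides a point $x_\alpha\in L_\alpha\setminus U$. Since $L\subset U$ is $\sigma$-closed, $x_\alpha\notin LV$ for some symmetric $\sigma$-open neighborhood $V$ of $e$. Let $\V_{\alpha+1}\subset\sigma$ be a $D_{\alpha+1}$-system containing $\V_\alpha\cup\{V\}$. This completes the construction.

Let $G$ be the closure of $\bigcup_{\alpha<\w_1}D_\alpha$ and put $N_\alpha=G\cap L_\alpha$. The set $D_\alpha N_\alpha$ is a subgroup, as $D_\alpha$ normalizes $N_\alpha$. It contains all the points $x_\beta$, so it is dense in $G$. By Lemma~\ref{l:system}, $N_\alpha$ is normal in $G$ and $G/N_\alpha$ is second-countable. Lemma~\ref{l:lift} now gives a closed separable subgroup $A\subset G$ with dense image in each $G/N_\alpha$. These images are closed because $A$ is $\hTG$-closed. Thus
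\begin{equation}\label{eq:A}
AN_\alpha=G\quad\mbox{for all $\alpha<\w_1$}.
\end{equation}

Take a countable dense subgroup $D$ of $A$ and a $D$-system $\W\supset\U$. By Lemma~\ref{l:system}, the subgroup $B=A\cap\bigcap\W\subset L$ is normal in $A$ and $A/B$ is second-countable. The groups $A\cap N_\alpha$ are $\hTG$-closed, so their images form a decreasing $\w_1$-sequence of closed sets in $A/B$. In a second-countable space such a sequence stabilizes. Hence $A\cap N_\alpha\subset BN_{\alpha+1}$ for some $\alpha<\w_1$.

By (\ref{eq:A}) there is $a\in A$ with $x_\alpha\in aN_{\alpha+1}$. Since $x_\alpha\in N_\alpha$, we have $a\in A\cap N_\alpha$. Therefore $x_\alpha\in BN_{\alpha+1}\subset LL_{\alpha+1}$, contrary to (\ref{eq:x}).
\end{proof}

\begin{theorem}\label{t:min} Each $\pTG$-closed topological group $(X,\tau)$ is minimal.
\end{theorem}

\begin{proof} Let $\sigma\subset\tau$ be a Hausdorff group topology, and suppose that some $\tau$-neighborhood $U$ of $e$ is not a $\sigma$-neighborhood of $e$. Choose a $\tau$-neighborhood $W$ of $e$ with $WW\subset U$. By Lemma~\ref{l:Gdelta}, there is an $\{e\}$-system $\V_0\subset\sigma$ with $\bigcap\V_0\subset W$.

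Put $D_0=\{e\}$. Given $D_n$ and $\V_n$, choose a countable subgroup $D_{n+1}\supset D_n$ meeting $V\setminus U$ for each $V\in\V_n$, and then a $D_{n+1}$-system $\V_{n+1}$ with $\V_n\subset\V_{n+1}\subset\sigma$. The union $\V=\bigcup_n\V_n$ is a $D$-system for $D=\bigcup_nD_n$, and $V\cap D\not\subset U$ for all $V\in\V$.

Let $A$ be the $\tau$-closure of $D$ and $N=A\cap\bigcap\V\subset W$. By Lemma~\ref{l:system}, some $V\in\V$ satisfies $V\cap A\subset(W\cap A)N\subset U$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}] $(1)\Ra(2)$ Let $H$ be a closed subgroup of $X$ and $N$ be a closed normal subgroup of $H$. Every closed subgroup of $H/N$ is the image of a closed subgroup of $X$. So $H/N$ is $\pTG$-closed. It is complete, being closed in its completion, and it is minimal by Theorem~\ref{t:min}.

$(2)\Ra(1)$ This implication is known, see \cite[3.45]{Luk}. If $f$ is a continuous homomorphism from a closed subgroup $H\subset X$ to a topological group, then $f(H)$ is topologically isomorphic to the minimal group $H/\ker f$. This group is complete, so $f(H)$ is closed.
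\end{proof}

\section{A non-compact $\hTS$-closed MAP topological group}\label{s:MAP}

In this section we prove Theorem~\ref{t:MAP}. Let $K$ be the isometry group of the Cantor set $2^\w$ with the metric $d(x,y)=2^{-\min\{i:x(i)\ne y(i)\}}$. An {\em $n$-cylinder} is a subset of $2^\w$ obtained by prescribing the first $n$ coordinates. Let $K[n]$ be the subgroup of isometries mapping each $n$-cylinder onto itself. An element of $K[n]$ is obtained by choosing an isometry of each $n$-cylinder independently. The subgroups $K[n]$ form a base at $e$ of the usual compact group topology $\kappa$ on $K$.

For a finite set $F\subset2^\w$ let $K_F$ be its pointwise stabilizer in $K$. The subgroups $K_F$ form a base at $e$ of a group topology $\tau$. If $F$ meets all $n$-cylinders, then $K_F\subset K[n]$, so $\kappa\subset\tau$. The group $K$ contains the shifts of the group $2^\w=(\IZ/2\IZ)^\w$ and hence acts transitively. So the $\tau$-open subgroups $K_{\{x\}}$ have infinite index, and $\tau\neq\kappa$.

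Consequently, $X=(K,\tau)$ is a non-minimal MAP group of countable pseudocharacter. It remains to prove that $X$ is $\hTS$-closed. We say that $n$ {\em separates} $F$ if each $n$-cylinder contains at most one point of $F$.

\begin{lemma}\label{l:tree} Let $E,F$ be finite subsets of $2^\w$.
\begin{enumerate}
\item If $n$ separates $F$ and $g\in K[n]$, then $gK_F$ contains an element $t$ with $t^2=e$.
\item If $E\cap F=\emptyset$ and $m$ separates $E\cup F$, then $K[m]\subset K_EK_F$.
\end{enumerate}
\end{lemma}

\begin{proof} 1. On the $n$-cylinder containing a point $x\in F$ let $t$ be the shift by $x+g(x)$. On the other $n$-cylinders let $t$ be the identity.

2. Given $g\in K[m]$, let $h$ agree with $g$ on the $m$-cylinders meeting $E$ and be the identity elsewhere. Then $h\in K_F$ and $gh^{-1}\in K_E$.
\end{proof}

The next argument, which moves a finite set off itself by a small permutation, is in the spirit of Gaughan's work \cite{Gau} on symmetric groups.

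\begin{lemma}\label{l:gap} Let $\rho$ be a topology on $K$ with $\kappa\subset\rho\subset\tau$ for which the multiplication is jointly continuous. Then $\rho=\kappa$ or $\rho=\tau$.
\end{lemma}

\begin{proof} Left and right shifts are homeomorphisms of $(K,\rho)$, and the subgroups $K_{\{x\}}$ are conjugate to each other. If one of them has an interior point, then all of them are open and $\rho=\tau$. So assume that they have empty interior. Being $\kappa$-closed, they are then nowhere dense in $(K,\rho)$.

Given a $\rho$-neighborhood $U$ of $e$, choose a $\rho$-open set $V\ni e$ with $V^6\subset U$, a finite set $F$ with $K_F\subset V$, and a number $n$ separating $F$. The non-empty open set $V\cap K[n]$ contains a point $g\notin\bigcup_{x\in F}K_{\{x\}}$. This $g$ moves each $x\in F$ inside its own $n$-cylinder, so $g(F)\cap F=\emptyset$.

By Lemma~\ref{l:tree}(1), there is $t\in gK_F\subset V^2$ with $t=t^{-1}$. Then $K_{g(F)}=tK_Ft\subset V^5$. By Lemma~\ref{l:tree}(2), $K[m]\subset K_{g(F)}K_F\subset V^6\subset U$ for some $m$. Hence $\rho=\kappa$.
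\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:MAP}] Let $f:X\to Y$ be a continuous homomorphism to a topological semigroup. The projection $Y\times(K,\kappa)\to Y$ is a closed map. So, as in \cite[8.2]{Ban}, it suffices to show that the subgroup $\{(f(g),g):g\in K\}$ is closed in $Y\times(K,\kappa)$. Identify $K$ with this subgroup. Let $Z$ be its closure and $\pi:Z\to(K,\kappa)$ be the second projection. Then $Z$ is a topological semigroup with unit $e$.

By Lemma~\ref{l:gap}, the topology that $K$ inherits from $Z$ is $\kappa$ or $\tau$. In the first case $K$ is compact and $Z=K$. Assume that the second case holds, and take $z\in Z$. To prove that $z\in K$ we may multiply $z$ by an element of $K$. So we assume that $\pi(z)=e$ and show that $z=e$.

\begin{claim}\label{cl:T} The point $z$ belongs to the closure of $T=\{t\in K:t^2=e\}$.
\end{claim}

\begin{proof} Let $O$ be a neighborhood of $z$. Since $ze=z$, there are a neighborhood $O'$ of $z$ and a finite set $F$ with $O'K_F\subset O$. Let $n$ separate $F$. The neighborhood $O'\cap\pi^{-1}(K[n])$ of $z$ contains some $g\in K$. By Lemma~\ref{l:tree}(1), the set $gK_F\subset O$ meets $T$.
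\end{proof}

It follows that $z^2=e$. Fix a finite set $F\subset 2^\w$ and choose an open neighborhood $O$ of $z$ with $OO\cap K\subset K_F$. For $s,t\in O\cap T$ we have $s^{-1}t=st\in K_F$. Thus all elements of $O\cap T$ have the same restriction to $F$. By Claim~\ref{cl:T}, applied to $O\cap\pi^{-1}(K[n])$, the set $O\cap T$ meets every $K[n]$. So this common restriction is the identity, that is, $O\cap T\subset K_F$.

Therefore $z$ lies in the closure of every $K_F$. Each neighborhood of $e$ in $Z$ contains some $K_F$, and $Z$ is Hausdorff. Hence $z=e$.
\end{proof}

This example is not metrizable, and we do not know the answer to the following question, even for discrete groups.

\begin{problem} Is each metrizable $\iTG$-closed MAP group compact?
\end{problem}

\section{A non-minimal $\iTS$-closed $\sigma$-compact group}\label{s:lc}

In this section we prove Theorem~\ref{t:lc}. We first find a non-discrete group topology all of whose refinements are complete. We use the theorem of Maurer and Rhodes \cite{MR}: {\em for a finite non-Abelian simple group $S$, every function $S^n\to S$ is given by a group word in $n$ variables with constants from $S$.}

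Let $S$ be the alternating group $A_5$ and $H\subset S^\w$ be the countable group of eventually constant sequences. For $x\in S^\w$ put $\supp(x)=\{n:x(n)\ne e\}$. For $A\subset\w$ let $H_A$ be the normal subgroup of $H$ consisting of all $x$ such that $\supp(x)$ is a finite subset of $A$. Fix a free ultrafilter $\F$ on $\w$. The subgroups $H_A$, $A\in\F$, form a base at $e$ of a non-discrete Hausdorff group topology $\sigma$ on $H$.

\begin{lemma}\label{l:ref} The group $H$ is complete in every group topology $\rho\supset\sigma$.
\end{lemma}

\begin{proof} Let $\bar H$ be the completion of $(H,\rho)$. For $A\in\F$ the closure $\bar H_A$ is an open subgroup of $\bar H$ with $\bar H_A\cap H=H_A$. Since $\bar H=H\bar H_\w$, it suffices to show that each $u\in\bar H_\w$ belongs to $H$.

For every $A\in\F$ there is a unique $u_A\in H_{\w\setminus A}$ with $u\in u_A\bar H_A$. By uniqueness, $u_A$ and $u_B$ agree outside $A$ whenever $B\subset A$ and $B\in\F$. So there is $g\in S^\w$ which agrees with each $u_A$ outside $A$. Every infinite subset of $\w$ has an infinite subset whose complement is in $\F$. As each $u_A$ has finite support, so does $g$. Replacing $u$ by $g^{-1}u$, we can assume that $u\in\bigcap_{A\in\F}\bar H_A$.

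Take a word $v$ with constants from $S$ such that $v(s,s)=s$ and $v(s,t)=e$ for all distinct $s,t\in S$. Reading the constants as constant sequences, we obtain a continuous map $v:\bar H\times\bar H\to\bar H$. The identity $v(x,x)=x$ holds on $H$, so $v(u,u)=u$.

On the other hand, let $x\in H_\w$ and $A=\w\setminus\supp(x)\in\F$. Then $v(x,y)=e$ for all $y\in H_A$, and hence $v(x,u)=e$. Letting $x$ tend to $u$, we get $v(u,u)=e$. Thus $u=e$.
\end{proof}

To rule out the topologies that do not contain $\sigma$, we let $H$ act on a compact group. Semidirect products were used in a similar way by Dierolf and Schwanengel \cite{DS} to construct minimal groups.

\begin{proof}[Proof of Theorem~\ref{t:lc}] Let $\Omega$ be the disjoint union of the sets $H/H_A$, $A\in\F$. The group $H$ acts on $\Omega$ by left shifts, and each point of $H/H_A$ has stabilizer $H_A$. So $H$ acts on the compact group $C=S^\Omega$ by permuting the coordinates. Let $X=C\rtimes H$, where $H$ is discrete. The group $X$ is locally compact and $\sigma$-compact.

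The stabilizers of the points of $\Omega$ are $\sigma$-open, so the action $(H,\sigma)\times C\to C$ is continuous. Hence $C\rtimes(H,\sigma)$ is a Hausdorff topological group, and $X$ is not minimal.

To see that $X$ is $\iTG$-closed, take an injective continuous homomorphism from $X$ to a topological group $Y$. We may assume that its image is dense, and we identify the abstract group $X$ with this image. The compact group $C$ keeps its topology in $Y$. It is normal in $Y$ because its normalizer is closed and contains $X$. So $H$ is a dense subgroup of $Y/C$, from which it inherits a group topology $\rho$.

Given $A\in\F$, take a point $w\in H/H_A$ and an element $c\in C$ whose only non-trivial coordinate is $w$. The set
$$O=\{y\in Y:(ycy^{-1})(w)\ne e\}$$
is open in $Y$ and satisfies $CO=O$ and $O\cap H=H_A$. Therefore $H_A\in\rho$. So $\rho\supset\sigma$, and $(H,\rho)$ is complete by Lemma~\ref{l:ref}. It follows that $Y/C=H$ and $Y=X$.

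Finally, $x^{900}=e$ for all $x\in X$, and an $\iTG$-closed group of finite exponent is $\iTS$-closed by \cite[5.1]{Ban}.
\end{proof}

\section{A non-minimal $\hTS$-closed discrete group}\label{s:d}

In this section we prove Theorem~\ref{t:d}. Again we build a non-discrete topology all of whose refinements are complete. This time an equation will force every Hausdorff group topology to be such a refinement. We write $g^u=u^{-1}gu$.

We need the following known facts about periodic quotients of free products.

\begin{theorem}[Olshanskii; Klyachko, Olshanskii, Osin]\label{t:Ol} There is a number $n_0$ with the following property. Let $P,Q$ be non-trivial countable groups without involutions, and let an odd number $n_A\ge n_0$ be assigned to each $A\in P*Q$. Then there is a set $\mathcal A\subset P*Q$ such that the quotient $R$ of $P*Q$ by the relations $A^{n_A}=e$, $A\in\mathcal A$, satisfies the following conditions:
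\begin{enumerate}
\item $P$ and $Q$ embed in $R$ and have trivial intersection there;
\item each element of $R$ is conjugate to an element of $P\cup Q$ or to a power of some $A\in\mathcal A$;
\item if $g\in P\setminus\{e\}$ and $u\in R\setminus P$, then $gg^u$ is not conjugate to an element of $P\cup Q$.
\end{enumerate}
\end{theorem}

Here $\mathcal A$ is the set of periods of a graded presentation with condition R over $P*Q$ in which each period $A$ receives the relation of the first type $A^{n_A}=e$, and no relations of the second type are imposed. For this construction and for statements (1) and (2) see \cite[\S25 and \S\S33--34]{Ol}. Statement (3) is \cite[Lemma 2.2]{KOO}.

Fix distinct odd primes $p,q\ge n_0$ and put $\Phi=(\IZ/q\IZ)^2$.

\begin{lemma}\label{l:S} The group $\Phi$ acts by automorphisms on a non-trivial countable group $S$ in such a way that in $S\rtimes\Phi$
\begin{equation}\label{eq:laws}
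x^p=e\quad\mbox{and}\quad(x\varphi)^q=e\quad\mbox{for all $x\in S$ and $\varphi\in\Phi\setminus\{e\}$}.
\end{equation}
Moreover, every group $S$ with an action of $\Phi$ satisfying {\rm(\ref{eq:laws})} has trivial center.
\end{lemma}

\begin{proof} Let $Q$ be cyclic of order $p$ and $\theta:\Phi*Q\to\Phi$ be the retraction killing $Q$. Apply Theorem~\ref{t:Ol} with $n_A=p$ if $\theta(A)=e$ and $n_A=q$ otherwise. All relators lie in $\ker\theta$. So $\theta$ induces a retraction $R\to\Phi$, whose kernel $S$ contains $Q$, and $R=S\rtimes\Phi$. By Theorem~\ref{t:Ol}(2), each element of $R$ lies either in a cyclic subgroup of $S$ of order dividing $p$, or in a cyclic subgroup of order $q$ on which $\theta$ is injective. This gives (\ref{eq:laws}).

Now let $S$ be any group satisfying (\ref{eq:laws}). Its center is a $\Phi$-module, which we write additively. Let $z$ be a central element. By the second identity, $\sum_{\varphi\in\Lambda}\varphi z=0$ for each of the $q+1$ subgroups $\Lambda\subset\Phi$ of order $q$. Summing over the cosets of one such $\Lambda$ gives $\sum_{\varphi\in\Phi}\varphi z=0$. Hence
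$$0=\sum_\Lambda\sum_{\varphi\in\Lambda}\varphi z=qz+\sum_{\varphi\in\Phi}\varphi z=qz.$$
Since also $pz=0$, we get $z=0$.
\end{proof}

The transfinite iteration below, and the use of the word $(gg^x)^q$, are modeled on the construction of an uncountable non-topologizable group in \cite[2.5]{KOO}. We modify that construction by inserting a copy of the group $S$ from Lemma~\ref{l:S} at each step.

\begin{proof}[Proof of Theorem~\ref{t:d}] We construct an increasing chain $(X_\alpha)_{\alpha<\w_1}$ of countable groups of exponent dividing $pq$, together with compatible retractions $\theta:X_\alpha\to\Phi$. Let $X_0=\Phi$, and take unions at limit ordinals.

Given $X_\alpha$, let it act via $\theta$ on a new copy $S_\alpha$ of $S$, and put $P_\alpha=S_\alpha\rtimes X_\alpha$. The map $sx\mapsto(s\theta(x),x)$ embeds $P_\alpha$ in $(S\rtimes\Phi)\times X_\alpha$, so the exponent of $P_\alpha$ divides $pq$. Let $X_{\alpha+1}$ be the group given by Theorem~\ref{t:Ol} for $P_\alpha$ and a cyclic group $\langle t_\alpha\rangle$ of order $p$, with all $n_A=q$. Its exponent divides $pq$ by Theorem~\ref{t:Ol}(2). As $\Phi$ has exponent $q$, the retraction $\theta$ extends to $X_{\alpha+1}$ with $S_\alpha\cup\{t_\alpha\}\subset\ker\theta$. By Theorem~\ref{t:Ol}, $t_\alpha\notin P_\alpha$ and
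\begin{equation}\label{eq:KOO}
(gg^u)^q=e\ \mbox{ and }\ g^u\notin P_\alpha\quad\mbox{for all $g\in P_\alpha\setminus\{e\}$ and $u\in X_{\alpha+1}\setminus P_\alpha$}.
\end{equation}

The group $X=\bigcup_{\alpha<\w_1}X_\alpha$ has cardinality $\aleph_1$ and finite exponent. Let $N_\alpha$ be the subgroup generated by the groups $S_\beta$, $\beta\ge\alpha$. Each $S_\beta$ commutes with $X_\beta\cap\ker\theta$ and meets $X_\beta$ trivially. Consequently, $N_\alpha=\bigoplus_{\beta\ge\alpha}S_\beta$, the group $X_\alpha$ normalizes $N_\alpha$, and $X_\alpha\cap N_\alpha=\{e\}$. It follows that the subgroups $N_\alpha$ form a base at $e$ of a non-discrete Hausdorff group topology. So the discrete group $X$ is not minimal.

\begin{claim}\label{cl:open} The subgroups $N_\alpha$ are open in each Hausdorff group topology on $X$.
\end{claim}

\begin{proof} Fix $g\in S_0\setminus\{e\}$. The set $W=\{x\in X:(gg^x)^q\neq e\}$ is open, and it contains $e$ because $g$ has order $p$.

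We show by induction on $\beta\ge1$ that $W\cap X_\beta$ is contained in the subgroup $N_1X_1$. Only the successor step needs an argument. If $x\in W\cap X_{\beta+1}$, then $x\in P_\beta$ by (\ref{eq:KOO}). Write $x=sy$ with $s\in S_\beta$ and $y\in X_\beta$. Since $s$ commutes with $g$, we have $g^x=g^y$. So $y\in W\cap X_\beta\subset N_1X_1$, and hence $x\in N_1X_1$.

Thus for $\alpha\ge1$ the subgroup $N_{\alpha+1}P_\alpha\supset N_1X_1\supset W$ is open, and so is its conjugate $N_{\alpha+1}P_\alpha^{t_\alpha}$. Both lie in $N_{\alpha+1}\rtimes X_{\alpha+1}$, and $P_\alpha\cap P_\alpha^{t_\alpha}=\{e\}$ by (\ref{eq:KOO}). Their intersection is therefore $N_{\alpha+1}$. So $N_{\alpha+1}$ is open, and the claim follows as the chain $(N_\alpha)$ decreases.
\end{proof}

\begin{claim}\label{cl:compl} The group $X$ is complete in each Hausdorff group topology.
\end{claim}

\begin{proof} Let $\bar X$ be the completion. By Claim~\ref{cl:open}, the closures $\bar N_\alpha$ are open subgroups of $\bar X$ with $\bar N_\alpha\cap X=N_\alpha$. Since $\bar X=X\bar N_0$, it suffices to show that each $u\in\bar N_0$ belongs to $X$.

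For every $\alpha$ there is a unique $u_\alpha\in\bigoplus_{\beta<\alpha}S_\beta$ with $u\in u_\alpha\bar N_\alpha$. For $\alpha\le\gamma$ the elements $u_\alpha$ and $u_\gamma$ have the same coordinates below $\alpha$. Their supports form an increasing $\w_1$-sequence of finite sets, which must stabilize. So $u_\alpha$ is eventually constant, and after a shift we can assume that $u\in\bigcap_{\alpha<\w_1}\bar N_\alpha$.

Each $S_\beta$ commutes with $N_{\beta+1}$ and hence with $u$. So $u$ is central in $\bar N_0$. The group $\Phi$ acts on $N_0$ coordinatewise, so the identities (\ref{eq:laws}) hold for all $x\in N_0$. By continuity, $\Phi$ normalizes $\bar N_0$ and these identities hold for all $x\in\bar N_0$. By Lemma~\ref{l:S}, the center of $\bar N_0$ is trivial. Thus $u=e$.
\end{proof}

The last claim parallels Adian's simplicity criterion for periodic products \cite{Ad}.

\begin{claim}\label{cl:normal} Each non-trivial normal subgroup $M$ of $X$ has finite index.
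\end{claim}

\begin{proof} Take $x\in M\setminus\{e\}$ and any element $g\in X$ of order $p$. Choose $\alpha$ with $x,g\in P_\alpha$. By (\ref{eq:KOO}), the element $u=x^{t_\alpha}\in M$ belongs to $X_{\alpha+1}\setminus P_\alpha$, and hence $(gg^u)^q=e$. Reducing this equality modulo $M$, we get $g^{2q}\in M$, so $g\in M$. The group $X$ is generated by $\Phi$ and elements of order $p$. Therefore $X=M\Phi$.
\end{proof}

Now let $f$ be a homomorphism from $X$ to a topological group. If $f$ is injective, then $f(X)$ is complete by Claim~\ref{cl:compl}. Otherwise $f(X)$ is finite by Claim~\ref{cl:normal}. In both cases $f(X)$ is closed, so the discrete group $X$ is $\hTG$-closed. Having finite exponent, it is $\hTS$-closed by \cite[6.2]{Ban}.
\end{proof}

\begin{remark} By Theorem~\ref{t:main}, this discrete group is not $\cTG$-closed. This is consistent with \cite[2.16]{DU}, where $\cTG$-closedness of groups with small invariant neighborhoods is shown to be equivalent to $\pTG$-closedness. That result is quoted correctly in \cite[\S7]{Ban}, but with $\hTG$ misprinted for $\pTG$ in \cite[1.19]{Ban}.
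\end{remark}

\end{document}
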